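\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\title{\bf Monotone Submodular Maximization with Hidden Discrete Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\M}{M$^\natural$}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Soma and Yoshida showed that a monotone submodular function $f=g+h$, where $g$ is monotone submodular and $h$ is \M-concave, can be maximized under a cardinality constraint within a factor $1-\gamma/e-\epsilon$, where $\gamma$ bounds the share of $g$ in $f$.
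Their algorithm must be given the decomposition.
This leaves open what can be done with $f$ alone, and whether such structure helps the greedy algorithm, whose practical success motivated their work.

We prove that the greedy algorithm achieves the ratio $1/(1+\gamma)$ for the \emph{best} decomposition, and beats $1-1/e$ whenever $\gamma<1$.
The decomposition only needs to be valid on the feasible sets.
For this class of functions, greedy is optimal up to lower-order terms: any ratio above $1-\gamma+O(\gamma^{4/3})$ requires exponentially many value queries.
If the decomposition must be valid on all sets, the same construction gives the bound $1-\gamma/2+O(\gamma^{4/3})$, so the ratio $1-\gamma/e$ is still unattainable from $f$ alone.
Finally, under an arbitrary matroid constraint, local search achieves $1/(1+\gamma)-\epsilon$ without the decomposition and $1-\gamma/2-\epsilon$ with it.
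\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements.
We write $f(Y\mid X)=f(X\cup Y)-f(X)$ for the marginal value of $Y$ under a function $f:2^E\to\bbR$.
The function is \emph{monotone} if all marginal values are nonnegative, and \emph{submodular} if $f(e\mid X)\ge f(e\mid Y)$ whenever $X\subseteq Y$ and $e\notin Y$.
We study the problem of maximizing a monotone submodular function $f:2^E\to\bbR_+$, given by a value oracle, over the sets of size at most $k$ or, more generally, over the independent sets of a matroid.

Under a cardinality constraint, the greedy algorithm has approximation ratio $1-1/e$~\cite{NWF78}, and no algorithm making polynomially many queries does better~\cite{NW78}.
On real data, greedy tends to come much closer to the optimum~\cite{KSG08}.
The classical explanation is the \emph{curvature} $c$ of Conforti and Cornu\'ejols~\cite{CC84}, which measures the distance of $f$ from a modular function.
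Greedy has ratio $(1-e^{-c})/c$, and the optimal ratio is $1-c/e$~\cite{SVW17}.
However, $c$ is close to $1$ for almost every objective of interest.

Soma and Yoshida~\cite{SY18} proposed to replace modular functions by \M-concave functions, also known as gross substitutes valuations.
This is a far larger class on which greedy is exact.
It contains weighted matroid rank functions and sums of concave functions over any hierarchy of clusters.
Suppose that $f=g+h$, where $g\ge0$ is monotone submodular, $h\ge0$ is \M-concave, and $g\le\gamma f$.
The least such $\gamma$ is the \emph{$h$-curvature} of the decomposition.
Given separate oracles for $g$ and $h$, they obtain the ratio $1-\gamma/e-\epsilon$ by a continuous greedy algorithm that treats the two parts differently.

The need for separate oracles is a serious limitation.
The largest modular part of $f$ can be read off from the values $f(e\mid E-e)$, but there is no such formula for an \M-concave part.
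A function can have many incomparable decompositions, and the general method of~\cite{SY18} for finding one is only guaranteed to match the ordinary curvature.
Moreover, their theorem concerns a new algorithm, whereas the phenomenon to be explained concerns greedy.
Two questions therefore remain.
\emph{Does greedy benefit from an \M-concave part that it does not know about? And can any algorithm benefit from it as much as one that is told the decomposition?}

\subsection{Our contributions}

We show that the answers are yes and no, respectively.
The optimization problem depends only on the values of $f$ on feasible sets, so it is natural to ask for a decomposition only there.

\begin{definition}[Hidden curvature]\label{def:curv}
Let $\caI\subseteq 2^E$ be closed under taking subsets.
A \emph{decomposition of $f$ over $\caI$} is a pair of a monotone submodular function $g:2^E\to\bbR_+$ and an \M-concave function $h:2^E\to\bbR_+$ such that $f(X)=g(X)+h(X)$ for all $X\in\caI$.
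The \emph{hidden curvature} $\gamma_\caI(f)$ is the infimum of all $\gamma\ge0$ for which some decomposition over $\caI$ satisfies $g(X)\le\gamma f(X)$ for all $X\in\caI$.
We write $\gamma_k(f)$ when $\caI$ consists of the sets of size at most $k$, and $\gamma_*(f)$ when $\caI=2^E$.
\end{definition}

Thus $\gamma_*(f)$ is the best possible $h$-curvature in the sense of~\cite{SY18}, and $\gamma_k(f)\le\gamma_*(f)\le c$.
Our first result says that greedy adapts to the best decomposition automatically.

\begin{theorem}\label{thm:greedy}
Let $f:2^E\to\bbR_+$ be monotone submodular with $\gamma_k(f)\le\gamma\le1$.
Under the constraint $|X|\le k$, the approximation ratio of the greedy algorithm is at least
\[
  1-\min_{0\le u\le1}\ e^{-u}\,\frac{\gamma+u^{1+\gamma}}{1+\gamma}\ \ge\ \frac1{1+\gamma}.
\]
The left-hand side is strictly larger than $1-1/e$ for every $\gamma<1$.
\end{theorem}

For small $\gamma$, greedy thus loses at most about $\gamma$, compared with $\gamma/e$ for the algorithm of~\cite{SY18}.
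Our main result shows that this is the exact price of not knowing the decomposition.

\begin{theorem}\label{thm:lower}
Fix $\gamma\in(0,10^{-3}]$.
Consider any randomized algorithm for monotone submodular maximization under the constraint $|X|\le k$ that makes $2^{o(k)}$ value queries when $n=k^2$.
The algorithm may know $\gamma$ and may query sets of any size.
Its expected approximation ratio is at most
\begin{enumerate}
\item[(i)] $1-\gamma+8\gamma^{4/3}$ on the functions with $\gamma_k(f)\le\gamma$, and
\item[(ii)] $1-\gamma/2+3\gamma^{4/3}$ on the functions with $\gamma_*(f)\le\gamma$.
\end{enumerate}
In both cases, the hard functions have decompositions with which the algorithm of~\cite{SY18} achieves $1-\gamma/e-\epsilon$.
\end{theorem}

Since $1/(1+\gamma)\ge1-\gamma$, part~(i) says that \emph{greedy is optimal to first order in $\gamma$} among all algorithms that see only $f$.
Part~(ii) uses exactly the notion of~\cite{SY18}.
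As $1/2>1/e$, it shows that their guarantee cannot be obtained from $f$ alone when $\gamma$ is small.
In particular, no query-efficient method can always supply a decomposition of nearly minimum $h$-curvature.

Our third result treats matroid constraints, for which, to our knowledge, no guarantee in terms of the $h$-curvature was known.

\begin{theorem}\label{thm:matroid}
Let $(E,\caI)$ be a matroid, let $f:2^E\to\bbR_+$ be monotone submodular, and let $\epsilon>0$ be a constant.
There are deterministic polynomial-time algorithms for maximizing $f$ over $\caI$ with the following ratios:
\begin{enumerate}
\item[(i)] $1/(1+\gamma_\caI(f))-\epsilon$, given a value oracle for $f$ only;
\item[(ii)] $1-\gamma/2-\epsilon$, given value oracles for a decomposition over $\caI$ with $g\le\gamma f$ on $\caI$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:lower}, part~(i) is again optimal to first order.
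The following table shows the leading term of the optimal loss, that is, of one minus the optimal ratio, as $\gamma\to0$.
Its first entry is from~\cite{SY18,SVW17}.
We do not close the gaps in the entries that are given as ranges.

\begin{center}
\begin{tabular}{l|cc}
decomposition & cardinality constraint & matroid constraint\\\hline
given, valid on all sets & $\gamma/e$ & between $\gamma/e$ and $\gamma/2$\\
hidden, valid on feasible sets & $\gamma$ & $\gamma$\\
hidden, valid on all sets & between $\gamma/2$ and $\gamma$ & between $\gamma/2$ and $\gamma$
\end{tabular}
\end{center}

\paragraph{Applications}
Because the decomposition appears only in the analysis, we may choose it after the algorithm has run, and we never have to compute it.
For facility location, we find that the loss of greedy is at most the part of its own revenue that does not fit a hierarchical clustering of the locations, for \emph{every} such clustering.
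We also obtain a guarantee for welfare maximization with bidders whose valuations are gross substitutes plus a submodular perturbation.

\subsection{Proof technique}

Both algorithms return a set $S$ that satisfies, exactly or up to a factor $1+\epsilon$,
\begin{equation}\label{eq:key}
  f(S)\ \ge\ h(O)+g(O\mid S)
\end{equation}
for every decomposition and every optimal solution $O$.
In words, they collect the entire \M-concave part of the optimum, and they lose at most $g(S)$.

\paragraph{Charging exchanges of $h$ to marginal values of $g$}
The usual proof that greedy maximizes an \M-concave function~\cite{DW90,Mur03} turns $O$ into $S$ by exchanges that never decrease $h$.
When greedy is run on $g+h$, an exchange may decrease $h$, but only by a difference of two marginal values of $g$.
These differences can be summed as in the analysis of greedy for matroids~\cite{FNW78}.
Under a matroid constraint, exchanges form alternating paths, which we cut into short pieces following Lee, Sviridenko, and Vondr\'ak~\cite{LSV10}.
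A piece need not be a valid move.
We use the concave closure of $h$ to replace it by a random valid move that is at least as good in expectation.

\paragraph{Hiding an \M-concave function}
The hard instances have three kinds of elements.
Most are of kind $A$ and contribute to $h$.
A small fraction are of kind $B$, and contribute the same amount to $g$ instead.
A few rare elements of kind $C$ can collect all of that value of $g$ with a negligible part of the budget.
The optimum uses kinds $A$ and $C$.
An algorithm that cannot tell $A$ from $B$ spends part of its budget on value that was available almost for free.

To keep the elements of kind $C$ from standing out, we give all other elements a large, steeply decreasing contribution to $h$.
We then use the smoothing technique of~\cite{MSV08,Von13} to make $f$ depend only on $|X|$ on all sets that an algorithm can find.
The new difficulty is that the smoothing would destroy \M-concavity, so it must be absorbed entirely by $g$, which has to remain small, monotone, and submodular.
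Doing this on all sets doubles $g$, which accounts for the difference between the two parts of Theorem~\ref{thm:lower}.

\subsection{Related work}

Conforti and Cornu\'ejols~\cite{CC84} also proved that greedy has ratio $1/(1+c)$ under a matroid constraint.
Sviridenko, Vondr\'ak, and Ward~\cite{SVW17} obtained the tight ratio $1-c/e-\epsilon$ for matroids.
Other explanations for the performance of greedy include stability under perturbations~\cite{CRV17} and a recent extension of curvature to arbitrary submodular functions~\cite{CK26}.

Several algorithms exploit a \emph{given} decomposition of the objective.
Besides~\cite{SY18}, these include algorithms for a submodular function plus a modular function~\cite{SVW17,HFWK19}, and for a continuous submodular function plus a concave function~\cite{MFK21}.
Shioura~\cite{Shi09} and Husi\'c, Koh, Loho, and V\'egh~\cite{HKLV22} study explicitly given sums of \M-concave functions, for which the ratio is governed by the correlation gap.
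Roughgarden, Talgam-Cohen, and Vondr\'ak~\cite{RTV17} investigate when guarantees for gross substitutes survive perturbations of the valuations.
We refer to~\cite{Mur03} for discrete convex analysis.

Theorem~\ref{thm:matroid} involves two exchange structures, those of $h$ and of the matroid.
When $g=0$, this is valuated matroid intersection~\cite{Mur96}.
When $h$ only encodes a second matroid constraint, local search gives the ratio $1/2-\epsilon$~\cite{LSV10}.
Chekuri, Rohwedder, Singer, Vondr\'ak, and Zenklusen~\cite{CRSVZ26} recently showed that this ratio can be achieved together with a nearly prescribed cardinality, and that insisting on the exact cardinality rules out any constant ratio under complexity assumptions.
Our analysis extends this line of local search arguments to arbitrary \M-concave functions.

\subsection{Organization}

Section~\ref{sec:pre} collects the facts on \M-concave functions that we need.
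Section~\ref{sec:alg} proves Theorems~\ref{thm:greedy} and~\ref{thm:matroid}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
The applications are in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ by $X+e$ and $X-e$, and denote the symmetric difference by $\triangle$.
The indicator vector of $X$ is $\bfone_X$, and $w(X)=\sum_{e\in X}w(e)$ for a vector $w$.
For $h:2^E\to\bbR\cup\{-\infty\}$, let $\dom h=\{X:h(X)>-\infty\}$.

\begin{definition}[\M-concave function~\cite{MS99}]
A function $h:2^E\to\bbR\cup\{-\infty\}$ with $\dom h\ne\emptyset$ is \emph{\M-concave} if, for all $X,Y\in\dom h$ and $i\in X\setminus Y$, the sum $h(X)+h(Y)$ is at most $h(X-i)+h(Y+i)$ or at most $h(X-i+j)+h(Y+i-j)$ for some $j\in Y\setminus X$.
\end{definition}

Taking $Y\subseteq X$ shows that $h$ is submodular wherever it is finite.

\begin{example}[see~\cite{Mur03}]\label{ex:laminar}
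A family $\caL\subseteq2^E$ is \emph{laminar} if any two of its members are nested or disjoint.
If $\caL$ is laminar and each $\phi_L$ is a concave function of one variable, then $\sum_{L\in\caL}\phi_L(|X\cap L|)$ is \M-concave.
The \emph{indicator of a matroid}, which is $0$ on independent sets and $-\infty$ elsewhere, is also \M-concave.
\end{example}

The next three lemmas are standard. We include their short proofs.

\begin{lemma}\label{lem:swap}
Let $h:2^E\to\bbR$ be \M-concave, $X\subsetneq Y$, and $e\notin Y$.
Then some $o\in Y\setminus X$ satisfies $h(Y)-h(Y-o+e)\le h(o\mid X)-h(e\mid X)$.
\end{lemma}
\begin{proof}
Apply the definition to $X+e$, $Y$, and $i=e$.
The second alternative is the claim.
Under the first alternative, take any $o\in Y\setminus X$.
By submodularity,
\[
 h(X+e)+h(Y)\le h(X)+h(Y+e)\le h(X+o)+h(Y-o+e).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:matching}
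Let $h$ be \M-concave and $S,O\in\dom h$.
Then $S\triangle O$ has a partition $\Pi$ into singletons and pairs $\{s,o\}$ with $s\in S$ and $o\in O$, such that $S\triangle T\in\dom h$ for all $T\in\Pi$ and
\[
  h(O)-h(S)\le\sum_{T\in\Pi}\bigl(h(S\triangle T)-h(S)\bigr).
\]
\end{lemma}
\begin{proof}
If $S\ne O$, apply the definition to any element of $S\triangle O$.
This gives a singleton or a pair $T\subseteq S\triangle O$ of the required form with $h(O)+h(S)\le h(O\triangle T)+h(S\triangle T)$.
In particular, both terms on the right are finite.
Now apply induction to $S$ and $O\triangle T$.
\end{proof}

The \emph{concave closure} $\bar h(y)$ is the maximum of $\E[h(X)]$ over random sets $X\in\dom h$ with $\E[\bfone_X]=y$.
It is $-\infty$ if there is no such random set.
We use two known facts.
If $h$ is \M-concave and $p\in\bbR^E$, then the indicator vectors of the maximizers of $h(X)-p(X)$ have an integral generalized polymatroid as their convex hull~\cite[Chapter~6]{Mur03}.
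The intersection of two integral generalized polymatroids is an integral polyhedron~\cite{FT88}.

\begin{lemma}\label{lem:common}
Let $h_1,h_2$ be \M-concave, and suppose that $\bar h_1(y)$ and $\bar h_2(y)$ are finite.
Then there is a random set $X\in\dom h_1\cap\dom h_2$ with $\E[\bfone_X]=y$ and $\E[h_j(X)]=\bar h_j(y)$ for $j=1,2$.
\end{lemma}
\begin{proof}
By LP duality, there is a vector $p_j$ with $\bar h_j(y)=p_j^\top y+\max_X(h_j(X)-p_j(X))$.
By complementary slackness, $y$ lies in the convex hull of the indicator vectors of the maximizers.
The two facts above show that $y$ is a convex combination of indicator vectors of sets that are maximizers for both values of $j$.
This combination is the desired distribution.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{The greedy algorithm}

Let $1\le k\le n$ and $S_0=\emptyset$.
For $i=1,\dots,k$, greedy sets $S_i=S_{i-1}+e_i$, where $e_i\notin S_{i-1}$ maximizes $f(e_i\mid S_{i-1})$.
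Put $\Delta_i=f(S_{i+1})-f(S_i)$ for $i<k$, and $\Delta_k=0$.
We prove the following statement, whose case $i=k$ is~\eqref{eq:key}.

\begin{theorem}\label{thm:greedy-general}
Let $(g,h)$ be a decomposition of $f$ over the sets of size at most $k$.
For every $O\subseteq E$ of size $k$ and every $i\in\{0,\dots,k\}$,
\[
  h(O)+g(O\mid S_i)\le f(S_i)+(k-i)\Delta_i .
\]
\end{theorem}

We first derive Theorem~\ref{thm:greedy} from it.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $O$ be an optimal solution of size $k$, and scale $f$ so that $f(O)=1$.
(The case $f(O)=0$ is trivial.)
We have $g(O)\le g(S_i)+g(O\mid S_i)$.
Applying Theorem~\ref{thm:greedy-general} and taking the infimum over all decompositions gives
\[
  1\le(1+\gamma)f(S_i)+(k-i)\Delta_i .
\]
Monotonicity and submodularity of $f$ also give the usual inequality $1\le f(S_i)+k\Delta_i$ for $i<k$.

Let $F:[0,1]\to\bbR_+$ be the piecewise linear function with $F(i/k)=f(S_i)$.
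On the interval from $i/k$ to $(i+1)/k$, its slope is $k\Delta_i$, and both $(1+\gamma)F(t)+(1-t)F'(t)$ and $F(t)+F'(t)$ are nondecreasing.
Hence, except at the breakpoints,
\[
  (1+\gamma)F(t)+(1-t)F'(t)\ge1\qquad\text{and}\qquad F(t)+F'(t)\ge1 .
\]
The first inequality says that $(1-(1+\gamma)F(t))(1-t)^{-1-\gamma}$ is nonincreasing.
Its value at $0$ is at most $1$, so $1-F(1-u)\le(\gamma+u^{1+\gamma})/(1+\gamma)$ for all $u\in[0,1]$.
The second inequality gives $1-F(1)\le e^{-u}(1-F(1-u))$.
Together they prove the bound, and $u=0$ gives $1/(1+\gamma)$.

The function being minimized equals $1/e$ at $u=1$.
Its derivative has the sign of $(1+\gamma)u^\gamma-\gamma-u^{1+\gamma}$.
This expression vanishes at $u=1$ and has derivative $\gamma^2-1$ there.
For $\gamma<1$ it is therefore positive just below $1$, so the minimum is less than $1/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy-general}]
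We construct sets $O_j\supseteq S_j$ of size $k$, starting from $O_0=O$.
If $e_j\in O_{j-1}$, let $o_j=e_j$.
Otherwise, let $o_j\in O_{j-1}\setminus S_{j-1}$ be given by Lemma~\ref{lem:swap} with $X=S_{j-1}$, $Y=O_{j-1}$, and $e=e_j$.
Put $O_j=O_{j-1}-o_j+e_j$.
In both cases,
\[
  h(O_{j-1})-h(O_j)\le h(o_j\mid S_{j-1})-h(e_j\mid S_{j-1})\le g(e_j\mid S_{j-1})-g(o_j\mid S_{j-1}),
\]
where the second inequality is the greedy choice $f(o_j\mid S_{j-1})\le f(e_j\mid S_{j-1})$.

Let $R=O_i\setminus S_i$.
Then $|R|=k-i$ and $O=\{o_1,\dots,o_i\}\cup R$.
Summing the last display over $j\le i$ gives the first inequality below, and submodularity gives the other two:
\begin{align*}
  h(O)&\le h(O_i)+g(S_i)-\sum_{j\le i}g(o_j\mid S_{j-1}),\\
  h(O_i)&\le h(S_i)+\sum_{o\in R}h(o\mid S_i),\\
  g(O\mid S_i)&\le\sum_{j\le i}g(o_j\mid S_{j-1})+\sum_{o\in R}g(o\mid S_i).
\end{align*}
Adding them, we obtain $h(O)+g(O\mid S_i)\le f(S_i)+\sum_{o\in R}f(o\mid S_i)\le f(S_i)+(k-i)\Delta_i$.
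\end{proof}

\subsection{Local search}

It is convenient to regard the matroid as a second \M-concave function.

\begin{theorem}\label{thm:ls}
Let $h_1,h_2:2^E\to\bbR\cup\{-\infty\}$ be \M-concave functions whose domains are closed under taking subsets, and let $\caI=\dom h_1\cap\dom h_2$.
Let $g:2^E\to\bbR_+$ be monotone submodular, put $h=h_1+h_2$, and suppose that $f=g+h$ is nonnegative on $\caI$.
For every constant $\epsilon>0$, a deterministic polynomial-time algorithm, using only a membership oracle for $\caI$ and the values of $f$ on $\caI$, finds $S\in\caI$ with
\[
  (1+\epsilon)f(S)\ge h(O)+g(O\mid S)\qquad\text{for all }O\in\caI .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $(g,h)$ be a decomposition over $\caI$ with $g\le\gamma f$ on $\caI$, and let $O$ be optimal.
Apply Theorem~\ref{thm:ls} with $h_1=h$ and with the indicator of the matroid as $h_2$.
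Then $f(O)\le(1+\epsilon)f(S)+g(S)\le(1+\gamma+\epsilon)f(S)$.
The algorithm does not depend on the decomposition, so (i) follows.

For (ii), run the same algorithm on $g+2h$.
This gives
\[
 g(O)+2h(O)\le(1+\epsilon)\bigl(g(S)+2h(S)\bigr)+g(S)\le2(1+\epsilon)f(S),
\]
and the left-hand side is $2f(O)-g(O)\ge(2-\gamma)f(O)$.
\end{proof}

The algorithm of Theorem~\ref{thm:ls} is plain local search. Let $p=\lceil2/\epsilon\rceil+1$.
\begin{enumerate}
\item Let $S$ be the best set in $\caI$ of size at most one, and let $\mu=f(S)$.
\item While some $X\in\caI$ satisfies $|X\triangle S|\le4p$ and $f(X)>f(S)+\epsilon\mu/(4n)$, replace $S$ by $X$.
\end{enumerate}
By submodularity, $f\le n\mu$ on $\caI$.
Hence there are $O(n^2/\epsilon)$ iterations, each taking $n^{O(p)}$ time.

Let $S$ be the output, and fix $O\in\caI$.
For $j=1,2$, let $\Pi_j$ be the partition of $S\triangle O$ that Lemma~\ref{lem:matching} provides for $h_j$.
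For $s\in S\setminus O$ and $o\in O\setminus S$, define
\[
  d_j(s)=h_j(s\mid S-s),\qquad
  c_j(o)=\begin{cases}h_j(o\mid S-s')&\text{if }\{s',o\}\in\Pi_j,\\ h_j(o\mid S)&\text{if }\{o\}\in\Pi_j.\end{cases}
\]
These numbers are finite, and every $T\in\Pi_j$ satisfies
\begin{equation}\label{eq:part}
 h_j(S\triangle T)-h_j(S)=c_j(T\setminus S)-d_j(T\cap S).
\end{equation}
Order $S\cup O$ so that $S\cap O$ comes first, then $S\setminus O$, and then $O\setminus S$.
Let $w(e)$ be the marginal value of $e$ under $g$ with respect to the elements before it.
By submodularity,
\begin{equation}\label{eq:glinear}
  g(X)\ge g(S)+w(X\setminus S)-w(S\setminus X)\qquad\text{whenever }S\cap O\subseteq X\subseteq S\cup O.
\end{equation}
Put $c=c_1+c_2+w$ on $O\setminus S$, and $d=d_1+d_2+w$ on $S\setminus O$.
Call a nonempty set $Z\subseteq S\triangle O$ \emph{closed} if, for every $o\in Z\setminus S$, it contains the parts of $\Pi_1$ and $\Pi_2$ that contain $o$.

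\begin{lemma}\label{lem:piece}
If $Z$ is closed and $|Z|\le4p$, then $c(Z\setminus S)-d(Z\cap S)\le|Z|\,\epsilon\mu/(4n)$.
\end{lemma}
\begin{proof}
Let $y=\bfone_S+(\bfone_{Z\setminus S}-\bfone_{Z\cap S})/|Z|$, and fix $j$.
Since $Z$ is closed, it splits into parts of $\Pi_j$ and singletons contained in $S$.
Each of these sets $T$ satisfies $S\triangle T\in\dom h_j$ and~\eqref{eq:part}.
Choose each $S\triangle T$ with probability $1/|Z|$, and choose $S$ with the remaining probability.
This distribution has mean $y$, so
\[
  \bar h_j(y)\ge h_j(S)+\frac{c_j(Z\setminus S)-d_j(Z\cap S)}{|Z|}.
\]
Let $X\in\caI$ be the random set given by Lemma~\ref{lem:common} for $y$.
As $y$ agrees with $\bfone_S$ outside $Z$, we always have $X\triangle S\subseteq Z$.
Together with~\eqref{eq:glinear}, this gives
\[
  \E[f(X)]-f(S)\ge\frac{c(Z\setminus S)-d(Z\cap S)}{|Z|}.
\]
The left-hand side is at most $\epsilon\mu/(4n)$, because the algorithm has stopped.
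\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
The pairs in $\Pi_1$ and $\Pi_2$ form a graph on $S\triangle O$ whose components are alternating paths and cycles.
Number the elements of $O$ consecutively along each component.
For $r\in\{1,\dots,p\}$, delete the elements of $O$ whose number is congruent to $r$ modulo $p$.
Every remaining component is closed.
It has fewer than $2p$ elements of $O$, and hence at most $4p$ elements in all.

Sum Lemma~\ref{lem:piece} over these components and average over $r$.
No element of $S$ is ever deleted, and each element of $O\setminus S$ is deleted for exactly one $r$.
Therefore
\[
  (1-1/p)\,c(O\setminus S)\le d(S\setminus O)+\epsilon\mu/4 .
\]
By submodularity, $d_j(S\setminus O)\le h_j(S)-h_j(S\cap O)$.
Hence $d(S\setminus O)\le f(S)-f(S\cap O)\le f(S)$.
Since also $\mu\le f(S)$,
\[
  c(O\setminus S)-d(S\setminus O)\le\frac{f(S)}{p-1}+\frac{\epsilon\mu}{2}\le\epsilon f(S).
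\]
On the other hand, $w(O\setminus S)=g(O\mid S)$ and $w(S\setminus O)\le g(S)$.
By Lemma~\ref{lem:matching} and~\eqref{eq:part}, the left-hand side is thus at least $h(O)-h(S)+g(O\mid S)-g(S)$.
This is the claim.
\end{proof}

\section{Hiding the Decomposition}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}.
Fix an integer $N\ge10$, and let $b=1/N$ and $a=b^2$.
The constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $N$.

We first work with functions of a point $v=(x,y,z)$ in $D=[0,\infty)^2\times[0,a]$, and we always write $s=x+y+z$.
The coordinates will count the chosen elements of kinds $A$, $B$, and $C$, in units of $k$.
The sets that an algorithm can find will lie close to the ray
\[
  \Lambda=\{(t,bt,0):t\ge0\},
\]
and the hidden solution will be $v_0=(1-a,0,a)$.
A smooth function is \emph{admissible at $v$} if all its first partial derivatives at $v$ are nonnegative and all its second partial derivatives at $v$, pure and mixed, are nonpositive.
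It is \emph{admissible} if this holds throughout $D$.

\subsection{Building blocks}

Let $\kappa:\bbR_+\to[0,1]$ be a smooth, concave, nondecreasing function with $\kappa(t)=t$ for $t\le1-a$ and $\kappa(t)=1$ for $t\ge1+a$.
Such a function is obtained by convolving $\min\{t,1\}$ with a symmetric smooth density supported on $[-a,a]$.
Define the concave nondecreasing functions
\[
  Q(s)=(1+b)\,\kappa\Bigl(\frac s{1+b}\Bigr),\qquad
  \beta(s)=\frac1a\int_0^s\Bigl(1-\kappa\Bigl(\frac\sigma{1+b}\Bigr)\Bigr)d\sigma,\qquad
  \Psi(s)=\frac{Q(s)}b+\beta(s).
\]
All three are constant for $s\ge(1+b)(1+a)$.
Since $(1+b)(1-a)>1+b/2$, we have $Q(1)=1$.
We also view functions of $s$ as functions on $D$.
Let
\begin{align*}
  P(v)&=1-\Bigl(1-\kappa\Bigl(\frac{y+z}b\Bigr)\Bigr)\Bigl(1-\frac za\Bigr),\\
  H(v)&=\frac{\kappa(x)}b+\beta(x+y),\\
  u(v)&=\Psi(s)-P(v)-H(v).
\end{align*}
Here $P$ is the value that kinds $B$ and $C$ compete for, and $H$ will be the \M-concave part.
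The function $u$ measures how far $P+H$ is from depending on $s$ only.
All these functions have bounded derivatives on $D$ up to order three.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] $P$ and $P+Q$ are admissible.
\item[(b)] $u$ and $\nabla u$ vanish on $\Lambda$. Moreover, $u(v)=0$ whenever $x\ge1+a$ and $y\ge b(1+a)$.
\item[(c)] $P+Q+u$ is admissible at every point of $\Lambda$, and $P+u$ is admissible at $(t,bt,0)$ for $t\le1-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each factor of $1-P$ is nonnegative, with nonpositive first derivatives and nonnegative second derivatives.
These properties pass to the product.
Also, $Q$ is a concave nondecreasing function of $s$.

(b) At $v=(t,bt,0)$ we have $s=(1+b)t$, so $P+H=\kappa(t)+\kappa(t)/b+\beta(s)=\Psi(s)$.
Using $\beta'(s)=(1-\kappa(t))/a$, we find
\[
  \nabla P=\Bigl(0,\ \frac{\kappa'(t)}b,\ \frac{\kappa'(t)}b+\beta'(s)\Bigr),\qquad
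  \nabla H=\Bigl(\frac{\kappa'(t)}b+\beta'(s),\ \beta'(s),\ 0\Bigr).
\]
Every coordinate of their sum equals $\kappa'(t)/b+\beta'(s)=\Psi'(s)$.
Next, if $x\ge1+a$ and $y\ge b(1+a)$, then $P=1$, $\kappa(x)=1$, $Q(s)=1+b$, and $\beta(x+y)=\beta(s)$.
Hence $u=0$.

(c) The conditions on first derivatives follow from (a) and (b).
For the second derivatives, note that $P+Q+u=\Psi+Q-H$.
At $(t,bt,0)$, every second partial derivative of $\Psi+Q$ equals
\[
  \frac{1+b}b\,Q''(s)+\beta''(s)=\frac{\kappa''(t)}b+\beta''(s).
\]
Every second partial derivative of $H$ there is one of $\kappa''(t)/b+\beta''(s)$, $\beta''(s)$, and $0$, so it is at least as large.
If $t\le1-a$, then $Q''(s)=0$, and the same comparison applies to $P+u=\Psi-H$.
\end{proof}

\subsection{Smoothing}

We now add $u$ to $P$ in a thin tube around $\Lambda$, leaving $H$ untouched.
The logarithmic cutoff below is in the spirit of~\cite{MSV08,Von13}.
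Let
\[
  r(v)=\sqrt{(y-bx)^2+z^2},\qquad J(s)=b(1-e^{-s}),\qquad \Phi(s)=\Psi(s)+Q(s)+J(s).
\]
Note that $r(v)$ is the distance from $v$ to the point $v^*=(x,bx,0)\in\Lambda$.

\begin{lemma}\label{lem:smooth}
There are $\delta>0$ and admissible functions $G$ and $\widetilde G$, vanishing at the origin, with the following properties.
\begin{enumerate}
\item[(a)] $G\le2+3b$ and $\widetilde G\le1+2b$ on $D$, and $G=\widetilde G+Q$ whenever $s\le1$.
\item[(b)] $G(v)+H(v)=\Phi(s)$ if $r(v)\le\delta$, and also if $x\ge2$ and $y\ge2b$.
\item[(c)] $G(v_0)+H(v_0)\ge\Phi(1)+1-2b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix smooth functions $\chi,\omega:\bbR\to[0,1]$ such that $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$, while $\omega=1$ on $(-\infty,1]$ and $\omega=0$ on $[1+b/2,\infty)$.
For a large parameter $L$, let
\[
  \varphi(v)=\chi\Bigl(\frac{\ln r(v)}L\Bigr),
\]
with $\varphi=1$ on $\Lambda$.
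Thus $\varphi=1$ if $r\le\delta:=e^{-2L}$, and $\varphi=0$ if $r\ge e^{-L}$.
Define
\[
  G=P+Q+\varphi u+J,\qquad\widetilde G=P+\omega(s)\varphi u+J .
\]

\emph{Admissibility.}
Let $(R,\theta)$ be either $(P+Q,\varphi)$ or $(P,\omega\varphi)$.
We must show that $R+\theta u+J$ is admissible.
If $r\le e^{-L}$ and $x\ge2$, then $y\ge b(1+a)$ for large $L$, so $u=0$ by Lemma~\ref{lem:blocks}(b).
Hence $\theta u$ is supported in the region where $r\le e^{-L}$ and $x\le2$.
Outside this region, admissibility follows from Lemma~\ref{lem:blocks}(a).

Consider a point $v$ in this region. It has $s\le3$.
By Lemma~\ref{lem:blocks}(b) and Taylor expansion at $v^*$, we have $|u|=O(r^2)$ and $|\nabla u|=O(r)$.
For $i=1,2$, the derivatives of $\theta$ of order $i$ are $O(1+1/(Lr^i))$, and they are $O(1)$ where $r\le\delta$.
In the product rule for a first or second derivative of $\theta u$, such a derivative is multiplied by a term of size $O(r^i)$.
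So for every partial derivative $\partial$ of order one or two,
\[
  \partial(R+\theta u)(v)=(1-\theta(v))\,\partial R(v)+\theta(v)\,\partial(R+u)(v^*)+O(1/L).
\]
Here we also replaced $v$ by $v^*$ in the second term, at a cost of $O(r)=O(1/L)$.

The first term has the sign required for admissibility, by Lemma~\ref{lem:blocks}(a).
So does the second, by Lemma~\ref{lem:blocks}(c).
To see that the latter applies when $\theta=\omega\varphi$, observe that $\theta(v)>0$ implies
\[
 (1+b)x\le s+r\le1+b/2+e^{-L},
\]
and hence $x\le1-a$ for large $L$.
Finally, $J'(s)\ge be^{-3}$ and $J''(s)\le-be^{-3}$ for $s\le3$.
For large $L$, adding $J$ therefore absorbs the error $O(1/L)$.

\emph{The three properties.}
For large $L$ we have $|\varphi u|\le b$.
Together with $P\le1$, $Q\le1+b$, and $J\le b$, this gives (a).
In each case of (b) we have $\varphi u=u$, and so $G+H=\Psi+Q+J$.

For (c), we have $r(v_0)\ge a$, so $\varphi(v_0)=0$ for large $L$.
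Moreover, $P(v_0)=1$, $H(v_0)=(1-a)/b+\beta(1-a)$, and $\Psi(1)=1/b+\beta(1)$.
Therefore
\[
  G(v_0)+H(v_0)-\Phi(1)=1-b-\bigl(\beta(1)-\beta(1-a)\bigr).
\]
By concavity, $\beta(1)-\beta(1-a)\le a\beta'(1-a)=1-\kappa(1-b)=b$.
\end{proof}

\subsection{The hard instances}

Let $k$ be a large multiple of $N^2$, let $|E|=k^2$, and let $M>0$ be a constant to be chosen later.
Choose a uniformly random set $C\subseteq E$ of size $ak$.
Put each of the other elements independently into $B$ with probability $b/(1+b)$, and into $A$ otherwise.
For $X\subseteq E$, let
\[
 v(X)=\frac1k\bigl(|X\cap A|,\ |X\cap B|,\ |X\cap C|\bigr)\in D,
\]
and define
\begin{align*}
  g(X)&=G(v(X)), & h(X)&=H(v(X))+M\min\{|X|,1\},\\
  \tilde g(X)&=\widetilde G(v(X)), & \tilde h(X)&=h(X)+Q(|X|/k).
\end{align*}
The objective function is $f=g+h$.

\begin{lemma}\label{lem:valid}
For every outcome of $(A,B,C)$, the function $f$ is nonnegative, monotone, and submodular.
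It satisfies $\gamma_*(f)\le(2+3b)/M$ and $\gamma_k(f)\le(1+2b)/M$.
\end{lemma}
\begin{proof}
First and second differences of $g$ are integrals of first and second partial derivatives of $G$.
Hence $g$ is monotone submodular with $g(\emptyset)=0$, and the same holds for $\tilde g$.
The functions $h$ and $\tilde h$ are nonnegative and monotone.
They are \M-concave by Example~\ref{ex:laminar}, applied to the chain $A\subseteq A\cup B\subseteq E$.
Thus $(g,h)$ is a decomposition of $f$ over $2^E$.
By Lemma~\ref{lem:smooth}(a), $(\tilde g,\tilde h)$ is a decomposition of $f$ over the sets of size at most $k$.
The two bounds follow from Lemma~\ref{lem:smooth}(a), because $h(X)\ge M$ for $X\ne\emptyset$.
\end{proof}

Let $f_0(X)=\Phi(|X|/k)+M\min\{|X|,1\}$. This function does not depend on $(A,B,C)$.

\begin{lemma}\label{lem:hide}
For every fixed $X\subseteq E$, we have $\Pr[f(X)\ne f_0(X)]\le e^{-\Omega(k)}$, uniformly in $X$.
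\end{lemma}
\begin{proof}
Suppose first that $|X|\le3k$.
For every integer $j\ge1$,
\[
 \Pr[|X\cap C|\ge j]\le\binom{3k}j\Bigl(\frac ak\Bigr)^j\le\frac1{j!}.
\]
Given $C$, the quantity $|X\cap B|-b|X\cap A|$ is a sum of at most $3k$ independent random variables with mean zero and absolute value at most $1$.
Using Hoeffding's inequality, we conclude that both $|X\cap C|$ and $\bigl||X\cap B|-b|X\cap A|\bigr|$ are at most $\delta k/2$ with probability $1-e^{-\Omega(k)}$.
In that event, $r(v(X))\le\delta$.

Suppose now that $|X|>3k$.
Then $|X\setminus C|\ge2.9k$.
Given $C$, the expectations of $|X\cap A|$ and $|X\cap B|$ are at least $2.6k$ and $2.6bk$, respectively.
By the Chernoff bound, these numbers are at least $2k$ and $2bk$ with probability $1-e^{-\Omega(k)}$.

In both cases, Lemma~\ref{lem:smooth}(b) gives $f(X)=f_0(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the random choices of the algorithm, and run it on $f_0$.
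Its queries and its output do not depend on $(A,B,C)$.
By Lemma~\ref{lem:hide} and a union bound, $f$ agrees with $f_0$ on all these sets with probability $1-e^{-\Omega(k)}$.
In that event the algorithm behaves in the same way on $f$, and its output has value at most $\Phi(1)+M$.

The values of $f$ are bounded independently of $k$, and $|A|\ge k$ with probability $1-e^{-\Omega(k)}$.
By averaging, for large $k$ there is an outcome with $|A|\ge k$ for which the output $S$ satisfies
\[
 \E[f(S)]\le\Phi(1)+M+b .
\]
For this outcome, let $O$ consist of $C$ and $(1-a)k$ elements of $A$.
Then $|O|=k$ and $v(O)=v_0$, so Lemma~\ref{lem:smooth}(c) gives
\[
 f(O)\ge\Phi(1)+M+1-2b .
\]
Also, $\Phi(1)+1-2b\le1/b+1/b^2+2\le2/b^2$.
The expected ratio is therefore at most
\[
  1-\frac{1-3b}{M+2/b^2}.
\]

Now take $N=\lceil\gamma^{-1/3}\rceil\ge10$.
Then $b\le\gamma^{1/3}$ and $\gamma/b^3\le1.1^3$, so $2\gamma/b^2\le3b$.
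For (i), let $M=(1+2b)/\gamma$.
Then $\gamma_k(f)\le\gamma$ by Lemma~\ref{lem:valid}, and the loss is at least
\[
  \gamma\,\frac{1-3b}{1+5b}\ge\gamma(1-8b)\ge\gamma-8\gamma^{4/3}.
\]
For (ii), let $M=(2+3b)/\gamma$.
Then $\gamma_*(f)\le\gamma$, and the loss is at least
\[
  \gamma\,\frac{1-3b}{2+6b}\ge\frac\gamma2(1-6b)\ge\frac\gamma2-3\gamma^{4/3}.
\]

Finally, the theorem of~\cite{SY18} applies to $g+h$ in case (ii).
In case (i) it applies to $\tilde g+\tilde h$, which is monotone submodular, has $h$-curvature at most $\gamma$, and equals $f$ on all feasible sets.
\end{proof}

\begin{remark}
In the proof above, $\tilde g(O)=1+J(1)\in[1,1+b]$.
Hence $\E[f(S)]\le f(O)-1+3b\le\tilde h(O)+4b\,\tilde g(O)$.
Greedy satisfies $f(S)\ge h(O)$ for every decomposition over the feasible sets and every $O$ of size $k$.
Since $b$ can be arbitrarily small, no algorithm making $2^{o(k)}$ queries to $f$ can strengthen this to $\E[f(S)]\ge h(O)+\epsilon g(O)$ for any constant $\epsilon>0$.
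With the decomposition in hand, the coefficient of $g(O)$ is $1-1/e$, up to an arbitrarily small error~\cite{SY18}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Facility location}

Let $I$ be a set of customers, and let $w_{ij}\ge0$ be the revenue from serving customer $i$ at location $j\in E$.
The objective is $f(X)=\sum_{i\in I}\max_{j\in X}w_{ij}$, with $f(\emptyset)=0$.
Weighted coverage is the special case in which the revenues of each customer take only one nonzero value.
In terms of the level sets $N_i(t)=\{j:w_{ij}>t\}$,
\[
  f(X)=\sum_{i\in I}\int_0^\infty[X\cap N_i(t)\ne\emptyset]\,dt,
\]
where $[\cdot]$ is the indicator of a condition.
For a laminar family $\caL$, that is, a hierarchical clustering of the locations, define the \emph{unexplained revenue}
\[
  g_\caL(X)=\sum_{i\in I}\int_0^\infty[X\cap N_i(t)\ne\emptyset\text{ and }N_i(t)\notin\caL]\,dt .
\]

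\begin{corollary}
Under a cardinality constraint, the greedy solution $S$ satisfies
\[
  f(S)\ge\OPT-\min_{\caL\text{ laminar}}g_\caL(S).
\]
\end{corollary}
\begin{proof}
The function $g_\caL$ is monotone submodular.
The difference $f-g_\caL$ is a nonnegative combination of the functions $\min\{|X\cap L|,1\}$ for $L\in\caL$, so it is \M-concave.
Apply Theorem~\ref{thm:greedy-general} with $i=k$.
\end{proof}

The decomposition used for facility location in~\cite{SY18} corresponds to the family that consists of $E$ and the singletons.
The corollary allows every hierarchy, and the algorithm does not have to find it.

\subsection{Welfare maximization}

Suppose that items are to be allocated among bidders with monotone submodular valuations $v_1,\dots,v_m$, so as to maximize the total value.
Gross substitutes valuations are exactly the \M-concave ones~\cite{FY03}, and for them an optimal allocation can be found in polynomial time.
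Our results give a bound that degrades gracefully under submodular perturbations.

\begin{corollary}
Suppose that $v_i=g_i+h_i$ for each $i$, where $h_i\ge0$ is gross substitutes, $g_i\ge0$ is monotone submodular, and $g_i\le\gamma v_i$.
For every constant $\epsilon>0$, a $(1/(1+\gamma)-\epsilon)$-approximate allocation can be found in deterministic polynomial time with value queries to the $v_i$.
With value queries to the $g_i$ and $h_i$, the ratio improves to $1-\gamma/2-\epsilon$.
\end{corollary}
\begin{proof}
Let the ground set consist of the pairs of a bidder and an item.
Allocations are the independent sets of a partition matroid on this set.
A sum of \M-concave functions on disjoint ground sets is \M-concave, so the sums of the $g_i$ and of the $h_i$ form a decomposition of the welfare.
Apply Theorem~\ref{thm:matroid}.
\end{proof}

\end{document}
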